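\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm,enumerate,natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Backtesting Rolling-Window Value-at-Risk\\ over Long Evaluation Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Value-at-Risk forecasts are usually re-estimated on a rolling window of $R$ observations and evaluated over a much longer period of $P$ days. Existing backtesting theory for growing windows requires $P/R$ to stay bounded. A central limit theorem for the number of violations is proven here with no restriction on the relative size of $P$ and $R$. It covers historical simulation, possibly misspecified quantile regression and GARCH-filtered historical simulation. For $P\ge R$ the asymptotic variance is $\frac23\omega^2R+\frac25\tau P/\sqrt R$ with explicit constants. The second term is new and can be estimated by a simple count. The established correction for estimation risk turns out to be valid for $P\le R^{3/2-\eps}$ and to reject with probability tending to one when $P/R^{3/2}\to\infty$. For historical simulation, $R^{3/2}$ is also the exact threshold at which the corrected count test detects neglected stochastic volatility, whereas Kupiec's test needs $R^2$.
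\end{abstract}

\section{Introduction}\label{sec:intro}

The basic check of a Value-at-Risk (VaR) model is to count the days on which the loss exceeded the forecast. Following \cite{kupiec}, this count is compared with a binomial distribution. The comparison would be exact if the model's parameters were known. In practice they are re-estimated every day from the last $R$ observations, and the number $P$ of evaluation days is often far larger than $R$. A one-year window evaluated over ten or twenty years is a common design.

The effect of estimation on out-of-sample statistics is analyzed by \cite{west} and \cite{westmc}, and by \cite{mccracken} for non-differentiable moment functions. \cite{escolmo} derive the corresponding correction for VaR backtests. Within that framework, \cite{escpei} show that the count test is inconsistent for historical simulation and its filtered version, and they propose a weighted test instead. For rolling windows this theory assumes that $P/R$ has a finite limit. At the other extreme, \cite{gw} keep $R$ bounded. The case $R\to\infty$ with $P/R\to\infty$ lies between the two and appears to have remained open. It cannot be obtained by continuity, because the known variance, divided by $P$, tends to zero as $P/R$ grows.

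Related questions arise in conformal prediction. \cite{barber} bound the coverage error of an empirical quantile under $\beta$-mixing. \cite{zhai} prove asymptotic normality of the realized coverage when the quantile is computed from a single calibration sample. For rolling windows, \cite{lis} documents by simulation that empirical $p$-values fluctuate less than independent ones. None of these results gives the distribution of the count over many windows.

This paper determines that distribution for all sequences $P,R\to\infty$. It treats forecasts that are calibrated in sample, meaning that they produce the nominal share of violations on their own estimation window. For such forecasts each observation effectively enters the count once with weight $1$, on the day it is observed, and $R$ times with weight $-1/R$, while it stays in the window. The first-order terms cancel except at the two ends of the evaluation period. What accumulates is the remainder in the representation of \cite{bahadur}, whose size for a single sample is due to \cite{kiefer}. We show that the accumulated remainders are asymptotically normal, compute their variance and give an estimator of it that needs no tuning. For historical simulation under stochastic volatility we also find the term of order $1/R$ in the violation probability, which yields exact thresholds for power.

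Section~\ref{sec:model} describes the forecasts and Section~\ref{sec:theory} states the limit theorem. Section~\ref{sec:test} constructs the backtest and studies size and power. An exact finite-sample calculation follows in Section~\ref{sec:num}, and Section~\ref{sec:concl} discusses the scope of the results. The main results are proved in Appendix~\ref{app:main} from the lemmas of Appendix~\ref{app:aux}.

\section{Model}\label{sec:model}

Let $\{Z_t\}_{t\in\mathbb Z}$ be a strictly stationary sequence of random vectors, and let the return $Y_t$ be a function of $Z_t$. Fix $\alpha\in(0,1)$. The forecast $\hat q_t$ of the $\alpha$-quantile of $Y_t$ uses parameters estimated on the window $W_t=\{t-R,\dots,t-1\}$, and the reported VaR is $-\hat q_t$. Put
\[
I_t=\one\{Y_t<\hat q_t\},\qquad N=\sum_{t=1}^PI_t,\qquad p_R=\EE I_t .
\]
We write $J_t$ for the violation indicator that results on day $t$ if the parameters estimated on the earlier window $W_{t-R}$ are used instead.

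To treat several methods at once, we describe a forecast through its estimation error $\hat\delta_t\in\mathbb R^d$. Let $u_t\in\mathbb R$ and $x_t,a_t,b_t\in\mathbb R^d$ be fixed functions of $Z_t$, let $M$ be a $d\times d$ matrix, and define
\begin{equation}\label{eq:g}
h_t(\delta)=\one\{u_t<x_t'\delta\},\qquad g_t(\delta)=a_t\big(h_t(\delta)-\alpha\big)+b_t+M\delta .
\end{equation}
Up to errors specified below, $I_t$ equals $h_t(\hat\delta_t)$ and $\hat\delta_t$ solves $\sum_{s\in W_t}g_s(\delta)=0$. Throughout, the first coordinate of $a_t$ is one, and the first coordinate of $b_t$ and the first row of $M$ are zero. The first estimating equation therefore expresses in-sample calibration.

\begin{example}[Historical simulation]\label{ex:hs}
Let $\hat q_t$ be the $k$-th smallest of $\{Y_s:s\in W_t\}$, where $k=\alpha R+O(1)$. With $\xi$ the $\alpha$-quantile of $Y_0$, take $u_t=Y_t-\xi$, $x_t=a_t=1$, $b_t=M=0$ and $\hat\delta_t=\hat q_t-\xi$. If $-Y_t$ is a nonconformity score, then $N$ counts the errors of conformal prediction with a sliding calibration window.
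\end{example}

\begin{example}[Quantile regression]\label{ex:qr}
Let $Z_t=(X_t,Y_t)$, where the first predictor in $X_t$ is a constant. Put $\hat q_t=X_t'\hat\theta_t$, where $\hat\theta_t$ is a regression quantile \citep{kb} on $W_t$, selected by a fixed measurable rule. Suppose $\theta^0$ solves $\EE[X_0(\one\{Y_0<X_0'\theta^0\}-\alpha)]=0$. Take $u_t=Y_t-X_t'\theta^0$, $x_t=a_t=X_t$, $b_t=0$, $M=0$ and $\hat\delta_t=\hat\theta_t-\theta^0$. The conditional quantile need not be linear.
\end{example}

\begin{example}[Filtered historical simulation]\label{ex:fhs}
Let $Y_t=\sigma_t(\theta^0)\eta_t$ be a GARCH(1,1) process with iid innovations $\eta_t$, that is,
\begin{equation}\label{eq:garch}
\sigma_t^2(\theta)=\sum_{j\ge0}\theta_3^j\big(\theta_1+\theta_2Y_{t-1-j}^2\big).
\end{equation}
On day $t$ the forecaster uses the version $\tilde\sigma_s^2(\theta)$ of this series that omits the terms with returns before $t-2R$. The estimator $\hat\theta_t$ minimizes $\sum_{s\in W_t}\{Y_s^2/\tilde\sigma_s^2(\theta)+\log\tilde\sigma_s^2(\theta)\}$ over $\Theta$, again with a fixed measurable selection. Let $\hat\xi_t$ be the $k$-th smallest residual $Y_s/\tilde\sigma_s(\hat\theta_t)$, $s\in W_t$, with $k=\alpha R+O(1)$. The forecast is $\hat q_t=\hat\xi_t\tilde\sigma_t(\hat\theta_t)$ \citep{barone}. Let $\xi$ be the $\alpha$-quantile of $\eta_0$, let $\varphi_t=\partial\log\sigma_t(\theta^0)/\partial\theta$ and let $\mathcal J=\EE[\varphi_0\varphi_0']$. Take $u_t=\eta_t-\xi$, $a_t=(1,0,0,0)'$, $M=\mathrm{diag}(0,1,1,1)$ and
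\[
\hat\delta_t=\begin{pmatrix}\hat\xi_t-\xi\\ \hat\theta_t-\theta^0\end{pmatrix},\qquad
x_t=\begin{pmatrix}1\\ \xi\varphi_t\end{pmatrix},\qquad
b_t=\begin{pmatrix}0\\ -\frac12(\eta_t^2-1)\mathcal J^{-1}\varphi_t\end{pmatrix}.
\]
\end{example}

\section{Asymptotic Theory}\label{sec:theory}

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(R^{-K})$ for every $K$. Following \cite{eky}, we write $X\prec c_R$, or $X=O_\prec(c_R)$, if $|X|\le R^\eps c_R$ w.o.p.\ for every $\eps>0$. For indexed families the probability bounds are meant uniformly in the index, so they extend to maxima over polynomially many indices. Let $\beta(j)$ be the total variation distance between the joint law of $\{Z_s\}_{s\le0}$ and $\{Z_s\}_{s\ge j}$ and the product of their laws. Put $e_t=h_t(0)-\alpha$.

\begin{assumption}[Mixing]\label{as:mix}
$\beta(j)\le Ce^{-cj}$ for some $C,c>0$.
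\end{assumption}

\begin{assumption}[Moments]\label{as:mom}
The vectors $x_0,a_0,b_0$ have moments of all orders, $\EE g_0(0)=0$, and $\omega^2=\sum_{j\in\mathbb Z}\EE[e_0e_j]$ is positive.
\end{assumption}

\begin{assumption}[Density]\label{as:den}\mbox{}
\begin{enumerate}[(i)]
\item On a fixed neighborhood of zero, the conditional law of $u_0$ given $(x_0,a_0)$ has a density that is bounded and Lipschitz, with non-random constants. Its value at zero is denoted by $f_0$.
\item The matrix $\Gamma=\EE[f_0a_0x_0']+M$ is invertible.
\item $\sup_{j\ge1}\PP(|u_0|\le r,|u_j|\le r)=O(r^{1+\kappa})$ as $r\downarrow0$, for some $\kappa\in(0,1]$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Forecasts]\label{as:est}
The vector $(\hat\delta_t,I_t,J_t)$ is a measurable function of $(Z_{t-3R},\dots,Z_t)$, and this function does not depend on $t$. Moreover,
\begin{enumerate}[(i)]
\item $\hat\delta_t\prec R^{-1/2}$ and $\sum_{s\in W_t}g_s(\hat\delta_t)\prec1$;
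\item $I_t=\one\{u_t<x_t'\hat\delta_t+r_t\}$ and $J_t=\one\{u_t<x_t'\hat\delta_{t-R}+\tilde r_t\}$ with $r_t,\tilde r_t\prec R^{-1}$.
\end{enumerate}
\end{assumption}

Correct specification is not assumed. If it holds, in the sense that $\PP(u_t<0\mid Z_{t-1},Z_{t-2},\dots)=\alpha$, then $\omega^2=\alpha(1-\alpha)$. Assumption~\ref{as:den}(iii) holds with $\kappa=1$ when $u_t$ has a bounded conditional density given the past. Assumption~\ref{as:est} is the only high-level condition, and it can be verified in all three examples.

\begin{proposition}\label{prop:ex}
\begin{enumerate}[(i)]
\item In Examples~\ref{ex:hs} and \ref{ex:qr}, Assumptions~\ref{as:mix}--\ref{as:den} imply Assumption~\ref{as:est}.
\item In Example~\ref{ex:fhs}, let $\theta^0$ be an interior point of a compact rectangle $\Theta\subset(0,\infty)^2\times(0,1)$, with $\EE\log(\theta_2^0\eta_0^2+\theta_3^0)<0$. Let $\eta_0$ have a positive, locally Lipschitz density, moments of all orders and $\EE\eta_0^2=1$. Then Assumptions~\ref{as:mix}--\ref{as:est} hold with $\omega^2=\alpha(1-\alpha)$.
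\end{enumerate}
\end{proposition}

Part (ii) allows returns with infinite variance. To state the main result, let $\psi_t=-\Gamma^{-1}g_t(0)$ and $\Sigma=\sum_{j\in\mathbb Z}\EE[\psi_0\psi_j']$, the asymptotic covariance matrix of $\sqrt R\,\hat\delta_t$. Define
\begin{equation}\label{eq:v}
\tau=\frac{2}{\sqrt\pi}\,\EE\Big[f_0\sqrt{x_0'\Sigma x_0}\Big],\qquad
V=\begin{cases}P-P^3/(3R^2),&P\le R,\\ 2R/3,&P>R,\end{cases}\qquad
v=\omega^2V+\frac{2\tau}{5}\,\frac{P}{\sqrt R}.
\end{equation}

\begin{theorem}[Asymptotic Distribution]\label{thm:clt}
Suppose Assumptions~\ref{as:mix}--\ref{as:est} hold. Then $p_R=\alpha+O(R^{-1+\eps})$ for every $\eps>0$, and along every sequence with $P\to\infty$ and $R\to\infty$,
\[
\frac{N-Pp_R}{\sqrt v}\overset{d}{\to}\mathcal N(0,1).
\]
\end{theorem}

The term $\omega^2V$ is the one given by the formulas of \cite{westmc} and \cite{escolmo}. It stops growing at $P=R$, and the second term dominates once $P/R^{3/2}\to\infty$. For Example~\ref{ex:hs}, the bound on $p_R$ also follows from the results of \cite{barber}.

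\begin{remark}\label{rem:tau}
The first row of $\Gamma$ is $\gamma'$ with $\gamma=\EE[f_0x_0]$. Hence $\gamma'\psi_t=-e_t$ and $\gamma'\Sigma\gamma=\omega^2$. Jensen's inequality gives $\tau\ge2\omega/\sqrt\pi>0$, with equality for historical simulation. In that case the two terms of $v$ are equal at $P=\frac{5\sqrt\pi}{6}\omega R^{3/2}$. For iid returns, $\alpha=0.01$ and $R=250$, this is about $580$ days.
\end{remark}

\section{Backtesting}\label{sec:test}

\subsection{Variance Estimation}

Although $\tau$ involves a conditional density, no density estimate is needed. The reason is that $\tau/\sqrt R$ is, to first order, the probability that forecasts fitted on two adjacent windows disagree about a violation.

\begin{algorithm}[Interval for the violation probability]\label{alg}\mbox{}
\begin{enumerate}
\item Count the disagreements $D=\sum_{t=R+1}^P|I_t-J_t|$, with $D=0$ if $P\le R$.
\item Under correct specification put $\hat\omega^2=\alpha(1-\alpha)$. In general put $\hat\omega^2=P^{-1}\sum(I_s-\alpha)(I_t-\alpha)$, summing over $1\le s,t\le P$ with $|s-t|\le\log(P\wedge R)$.
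\item Put $\hat v=\hat\omega^2V+\frac25D$ and report $N/P\pm z\sqrt{\hat v}/P$, where $z$ is the appropriate standard normal quantile.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Consistency]\label{thm:var}
Under Assumptions~\ref{as:mix}--\ref{as:est}, $D=\tau P/\sqrt R+o_p(v)$ and $\hat v/v\overset{p}{\to}1$ along every sequence with $P,R\to\infty$. The interval of Algorithm~\ref{alg} therefore covers $p_R$ with the nominal asymptotic probability.
\end{theorem}

For $P\ge R^{3/2}$ the interval is shorter than the binomial interval by a factor of order $R^{-1/4}$.

\subsection{Size}

Let $p_0=\alpha+O(1/R)$ be a deterministic benchmark. The usual choice is $p_0=\alpha$. For historical simulation a better choice is $k/(R+1)$, which is the exact value of $p_R$ for iid continuous returns. Kupiec's statistic, its established correction and the new statistic are
\[
T_K=\frac{N-Pp_0}{\sqrt{\alpha(1-\alpha)P}},\qquad
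T_W=\frac{N-Pp_0}{\sqrt{\alpha(1-\alpha)V}},\qquad
T=\frac{N-Pp_0}{\sqrt{\alpha(1-\alpha)V+\frac25D}} .
\]
Each test rejects when the absolute value of its statistic exceeds a fixed $z>0$.

\begin{corollary}\label{cor:size}
Suppose Assumptions~\ref{as:mix}--\ref{as:est} hold, $P,R\to\infty$ and $\eps>0$.
\begin{enumerate}[(i)]
\item If $P/R\to\infty$ and $P=O(R^{2-\eps})$, then $T_K\overset{p}{\to}0$.
\item Under correct specification, $T_W$ and $T$ are asymptotically standard normal if $P=O(R^{3/2-\eps})$. If also $p_R=p_0$, then $T$ is asymptotically standard normal without any restriction on $P$.
\item If $P/R^{3/2}\to\infty$, then $|T_W|\overset{p}{\to}\infty$, even if the model is correct and $p_R=p_0$.
\end{enumerate}
\end{corollary}

\subsection{Power}

Part (i) of the corollary applies to misspecified models as well. In-sample calibration keeps $p_R$ close to $\alpha$, so a count test can be consistent only through the small difference $p_R-p_0$. We compute this difference for historical simulation when returns are driven by a latent process, as in stochastic volatility and regime-switching models.

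\begin{assumption}[Latent state]\label{as:sv}
$Y_t$ is a function of $Z_t=(S_t,\eta_t)$, where $\{S_t\}$ is stationary and geometrically $\beta$-mixing, and $\{\eta_t\}$ is iid and independent of $\{S_t\}$. The distribution function $F$ of $Y_0$ is continuous. On a fixed neighborhood of $\alpha$, the function $G_t(u)=\PP(F(Y_t)\le u\mid S_t)$ has three derivatives bounded by a constant. Finally, $\EE[G_0(\alpha)(1-G_0(\alpha))]>0$.
\end{assumption}

\begin{theorem}[Violation Probability]\label{thm:bias}
Consider Example~\ref{ex:hs} under Assumption~\ref{as:sv}. Then Theorems~\ref{thm:clt} and \ref{thm:var} apply, and
\[
p_R=\frac{k}{R+1}+\frac BR+o\Big(\frac1R\Big),\qquad B=\sum_{j\ge1}\Cov\big(G_0'(\alpha),G_j(\alpha)\big).
\]
\end{theorem}

For example, let $S_t$ be a two-state Markov chain whose transition matrix has second eigenvalue $\lambda\in(0,1)$. Then $B=\frac{\lambda}{1-\lambda}\Cov(G_0'(\alpha),G_0(\alpha))$. If the regimes are centered normal laws with different variances and $\alpha$ is small, the volatile regime has both the larger tail probability and the larger density at the quantile, so $B>0$.

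\begin{corollary}\label{cor:power}
Consider Example~\ref{ex:hs} with $p_0=k/(R+1)$ and $P,R\to\infty$. For iid continuous returns, $T\overset{d}{\to}\mathcal N(0,1)$. Under Assumption~\ref{as:sv} with $B\neq0$ the following hold.
\begin{enumerate}[(i)]
\item The test based on $T$ is consistent if and only if $P/R^{3/2}\to\infty$.
\item Let $P=O(R^{3/2})$. A test that accepts when $N$ lies in a deterministic interval, and has asymptotic size less than one for iid returns, is not consistent.
\item Let $P/R\to\infty$. The rejection probability of Kupiec's test tends to zero if $P/R^2\to0$ and to one if $P/R^2\to\infty$.
\end{enumerate}
\end{corollary}

Against these alternatives, the inconsistency found by \cite{escpei} thus persists far beyond bounded $P/R$, but it ends at an identifiable rate.

\section{Numerical Illustration}\label{sec:num}

In one case the variance of $N$ can be computed exactly. Take iid continuous returns and historical simulation with $k=1$, and put $n=R+1$. For $1\le j\le R$, the event $I_0=I_j=1$ says that $Y_j$ is the smallest of $n+j$ returns and $Y_0$ the smallest of the first $n$. Its probability is $1/\{n(n+j)\}$. Indicators more than $R$ days apart are independent. Summing covariances gives
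\[
\Var N=\Big(1+\frac Pn\Big)\Big(2\sum_{j=1}^R\frac1{n+j}-\frac Rn\Big),\qquad P\ge R.
\]
Also, $\EE|I_t-J_t|=2\{1/(R+1)-1/(2R+1)\}$, the mean distance between the minima of two independent uniform samples of size $R$. Table~\ref{tab} evaluates these formulas.

\begin{table}[ht]
\centering
\caption{Exact variance of $N$ and squared denominators of the three statistics for $R=99$, $k=1$ and $\alpha=0.01$}\label{tab}
\medskip
\begin{tabular}{rcccc}
\hline\hline
$P$ & $\Var N$ & $T_K$ & $T_W$ & $T$ (expectation)\\ \hline
100 & 0.76 & 0.99 & 0.65 & 0.66\\
250 & 1.33 & 2.48 & 0.65 & 1.25\\
1,000 & 4.19 & 9.90 & 0.65 & 4.24\\
2,500 & 9.91 & 24.75 & 0.65 & 10.21\\
5,000 & 19.45 & 49.50 & 0.65 & 20.16\\ \hline\hline
\end{tabular}
\end{table}

At $P=2{,}500$ the binomial variance is too large by a factor of $2.5$, and the established correction is too small by a factor of $15$. The mean of the proposed estimator is off by about $3\%$, although $k=1$ is far from the asymptotic regime.

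\section{Concluding Remarks}\label{sec:concl}

For rolling forecasts that are calibrated in sample, the number of violations is asymptotically normal at every relative rate of $P$ and $R$. Over long evaluation periods its variance is determined by the accumulated Bahadur remainders, and it is estimated by two fifths of the number of disagreements between current and outdated forecasts.

The results are proved for fixed $\alpha$ and geometric mixing. Examples~\ref{ex:qr} and \ref{ex:fhs} require moments of all orders for the regressors and the innovations, respectively. In those two examples $p_R-\alpha$ is bounded but not expanded. Beyond $P=R^{3/2-\eps}$, Algorithm~\ref{alg} remains valid for the violation probability of the forecasting procedure, but a rejection of $p_R=\alpha$ is then not by itself evidence against the underlying model.

\appendix

\section{Proofs of Main Results}\label{app:main}

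Constants $C,c>0$ may change from line to line, and a bound containing $\eps$ holds for every sufficiently small $\eps>0$. We repeatedly use that $X\prec R^{a}$ implies $\|X\|_q=O(R^{a+\eps})$ when the moments of $X$ grow at most polynomially in $R$.

Let $m=\lceil(\log R)^2\rceil$, so that $\beta(m)=O(R^{-K})$ for all $K$. Let $\mathcal B=\{\delta:|\delta|\le R^{-1/3}\}$ and $\mathcal G=\mathcal B\cap R^{-1}\mathbb Z^d$. For a finite set $A$ of dates, let $\delta(A)$ minimize $|\sum_{s\in A}g_s(\delta)|$ over $\mathcal G$, with ties broken in a fixed order. Define
\[
\delta_{t,s}=\delta\big(W_t\setminus[s-m,s+m]\big),\qquad H(\delta)=\EE h_0(\delta),\qquad \zeta_s(\delta)=h_s(\delta)-H(\delta)-e_s .
\]
Deleting the block around $s$ makes $\delta_{t,s}$ almost independent of $Z_s$. \cite{barber} use the stability of an order statistic under such deletions for their coverage bound.

Put $c_0=1$ and $c_j=-1/R$ for $1\le j\le R$. Since $\sum_jc_j=0$, we have the identity
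\begin{equation}\label{eq:dec}
I_t-\alpha=\sum_{j=0}^Rc_je_{t-j}+\chi_t+\rho_t,\qquad \chi_t=\sum_{j=0}^Rc_j\zeta_{t-j}(\delta_{t,t-j}),
\end{equation}
where
\[
\rho_t=I_t-h_t(\delta_{t,t})+\sum_{j=0}^Rc_jH(\delta_{t,t-j})+\frac1R\sum_{s\in W_t}\big(h_s(\delta_{t,s})-\alpha\big).
\]
The sequences $\{\chi_t\}$ and $\{\rho_t\}$ are bounded and stationary. Write $Q(A)=\sum_{t\in A}(\chi_t-\EE\chi_t)$.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Lemma~\ref{lem:block} and stationarity give $\EE|\rho_t|=O(R^{-1+\eps})$. By (F1) in Appendix~\ref{app:aux}, $\EE\chi_t=O(\beta(m))$. Taking expectations in \eqref{eq:dec} proves the bound on $p_R$. Summing \eqref{eq:dec} gives
\[
N-Pp_R=L+Q(\{1,\dots,P\})+\sum_{t=1}^P(\rho_t-\EE\rho_t),\qquad L=\sum_sw_se_s,
\]
with $w_s=\one\{1\le s\le P\}-R^{-1}\#\{t\in[1,P]:s\in W_t\}$.

\emph{Step 1: the last sum is $o_p(\sqrt v)$.} If $P\le R$, its $L^1$ norm is $O(PR^{-1+\eps})=o(\sqrt P)$. If $P>R$, split it into consecutive blocks of length $R$, the last possibly shorter. By Lemma~\ref{lem:block}, each block sum has variance $O(R^\eps)$. Block sums that are $i\ge6$ places apart have covariance $O(R^2\beta((i-5)R))$. The total variance is thus $O(PR^{-1+\eps})=o(P/\sqrt R)$.

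\emph{Step 2: the linear term.} The weights are piecewise linear in $s$, are bounded by one and have total variation at most four. If $P\ge R$, they equal $-(s+R)/R$ for $-R<s\le0$, equal $1-(P-s)/R$ for $P-R<s\le P$, and vanish elsewhere. If $P<R$, they equal $-\min(s+R,P)/R$ for $-R<s\le0$ and $1-(P-s)/R$ for $1\le s\le P$. In both cases $\sum w_s^2=V+O(1)$. Since $|\sum_sw_s(w_{s+j}-w_s)|\le4|j|$ and $\EE[e_0e_j]$ decays geometrically, $\Var L=\omega^2V+O(1)$. By (F3), $L/(\omega\sqrt V)\overset{d}{\to}\mathcal N(0,1)$.

By passing to subsequences it suffices to treat the following two cases.

\emph{Step 3: $P\le R^{5/4}$.} Here $v\sim\omega^2V$. Lemma~\ref{lem:var} gives $\Var Q(\{1,\dots,P\})=O(PR^{-1/2+\eps})=o(V)$, and the claim follows.

\emph{Step 4: $P>R^{5/4}$.} Put $\varpi=P/R>R^{1/4}$ and
\[
\ell=\lfloor R\varpi^{1/4}\rfloor,\qquad \ell'=\lfloor R\varpi^{1/8}\rfloor,\qquad n=\lfloor P/(\ell+\ell')\rfloor-1\sim\varpi^{3/4}.
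\]
For $i\le n$ let $A_i$ be the $\ell$ consecutive dates ending at $i(\ell+\ell')$. The remaining dates in $\{1,\dots,P\}$ form a set $A_0$ of size $O(P\varpi^{-1/8})$. By Lemma~\ref{lem:var},
\[
\Var Q(A_0)=o(P/\sqrt R),\qquad \sum_{i=1}^n\Var Q(A_i)\sim\frac{2\tau}{5}\frac{P}{\sqrt R}.
\]
The variables $Q(A_1),\dots,Q(A_n)$ and the two end pieces of $L$ depend on stretches of data separated by at least $\ell'-R$ dates. Their joint law is within $(n+1)\beta(\ell'-R)\to0$ of the product of their laws, so we may treat them as independent. Lemma~\ref{lem:block} and Minkowski's inequality give $\|Q(A_i)\|_4=O(\varpi^{1/4}R^{1/4+\eps})$. The Lyapunov ratio therefore satisfies
\[
\frac{\sum_{i=1}^n\EE Q(A_i)^4}{(P/\sqrt R)^2}=O\Big(\frac{\varpi^{3/4}\,\varpi R^{1+4\eps}}{\varpi^2R}\Big)=O\big(\varpi^{-1/4}R^{4\eps}\big)\to0 .
\]
Hence $\sum_{i=1}^nQ(A_i)$ is asymptotically normal with variance $\frac25\tau P/\sqrt R$ and asymptotically independent of $L$. Together with Steps 1 and 2 this proves the theorem.
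\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
If $P\le R$, then $D=0$ and $P/\sqrt R=o(v)$. Let $P>R$. The argument for \eqref{eq:entry} applies equally to $J_t$ and $\delta(W_{t-R})$. With (F1) and \eqref{eq:dist} this gives
\[
\EE|I_t-J_t|=\EE\Delta\big(\delta_{t,t},\delta(W_{t-R})\big)+O(R^{-1+\eps})=(\tau+o(1))R^{-1/2}.
\]
Since $\sqrt R=o(v)$, we obtain $\EE D=\tau P/\sqrt R+o(v)$. By Assumption~\ref{as:est}, w.o.p.
\begin{equation}\label{eq:near}
\max\big\{|I_t-J_t|,\ |I_t-h_t(0)|\big\}\le\one\{|u_t|\le R^{-1/2+\eps}\}.
\end{equation}
By Lemma~\ref{lem:conc}, the sum of $|I_t-J_t|$ over $R$ dates is thus $O_\prec(\sqrt R)$. Blocking as in Step 1 above yields $\Var D=O(PR^\eps)$. This is $o(v^2)$ because $v^2\ge cP\sqrt R$. The claim about $D$ follows.

It remains to show that the general version of $\hat\omega^2$ is consistent. Let $l=\log(P\wedge R)$. By \eqref{eq:near}, replacing $I_t-\alpha$ with $e_t$ changes $\hat\omega^2$ by $O(lR^{-1/2+\eps})$ in $L^1$. After this replacement the mean tends to $\omega^2$. Each of the $O(l)$ sample autocovariances has variance $O(l/P)$ by Assumption~\ref{as:mix}, so the standard deviation of their sum is $O(l^{3/2}P^{-1/2})\to0$.
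\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Theorem~\ref{thm:clt} gives $P(p_R-p_0)=O(PR^{-1+\eps/4})$. In (i) this is $o(\sqrt P)$, and $v=o(P)$. In the first part of (ii) it is $o(\sqrt V)$, and $v\sim\omega^2V$. The statements about $T$ follow from Theorem~\ref{thm:var}. In (iii), for fixed $K$ the event $|T_W|\le K$ confines $(N-Pp_R)/\sqrt v$ to a deterministic interval of length $O(\sqrt{V/v})\to0$. Its probability tends to zero because the distribution function converges uniformly to the normal one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Replacing $Y_t$ by the uniform variable $U_t=F(Y_t)$ almost surely leaves $I_t$ and $J_t$ unchanged. With $u_t=U_t-\alpha$, Assumptions~\ref{as:mix}--\ref{as:den} hold. In particular, conditional independence given $\{S_t\}$ gives $\kappa=1$ and $\omega^2\ge\EE[G_0(\alpha)(1-G_0(\alpha))]$. Proposition~\ref{prop:ex}(i) supplies Assumption~\ref{as:est}.

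Functions written without an argument are evaluated at $\alpha$. From $\EE G_0(u)=u$ we get $\EE G_0'=1$ and $\EE G_0''=0$. Moreover,
\[
p_R=\EE\int\Pi(u)\,dG_t(u),\qquad \Pi(u)=\PP\Big(\sum_{s\in W_t}\one\{U_s\le u\}\le k-1\ \Big|\ \{S_r\}\Big).
\]
Let $\mu_1(u),\mu_2(u),\mu_3(u)$ be the first three conditional cumulants of this sum, so that $\mu_1=\sum_{W_t}G_s$ and $\mu_2=\sum_{W_t}G_s(1-G_s)$. For sums of independent Bernoulli variables, \cite{dpr} and \cite{neammanee} prove that, with an absolute constant in the error term,
\begin{equation}\label{eq:edge}
\Pi(u)=\Phi(z)+\frac{\mu_3(u)}{6\mu_2(u)^{3/2}}(1-z^2)\Phi'(z)+O\Big(\frac1{\mu_2(u)}\Big),\qquad z=\frac{k-\frac12-\mu_1(u)}{\sqrt{\mu_2(u)}},
\end{equation}
where $\Phi$ is the standard normal distribution function.

\emph{Step 1: localization.} By Lemma~\ref{lem:conc}, w.o.p.\ the window averages of $G_s$, $G_s'$, $G_s''$, $G_s(1-G_s)$ and $G_s'(1-2G_s)$ are within $R^{-1/2+\eps}$ of their means. We work on this event and write $\tilde O$ for bounds that hold up to a factor $R^{C\eps}$. For $u-\alpha=\tilde O(R^{-1/2})$ we have $\mu_1''(u)=\tilde O(R^{1/2})$ and hence $\mu_1'(u)=\mu_1'+\tilde O(1)$. The equation $\mu_1(u_*)=k-\frac12$ therefore has a solution with
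\begin{equation}\label{eq:ustar}
u_*-\alpha=\frac{k_0}{R}-\bar G+\bar G\bar G'+\tilde O(R^{-3/2}).
\end{equation}
Here $k_0=k-\frac12-R\alpha$, and $\bar G$ and $\bar G'$ are the window averages of $G_s-\alpha$ and $G_s'-1$.

\emph{Step 2: integration.} Substitute $u=u_*+\lambda y$ with $\lambda=\sqrt{\mu_2(u_*)}/\mu_1'$, which is of exact order $R^{-1/2}$. For $|y|>R^\eps$, Hoeffding's inequality and the monotonicity of $\Pi$ give $|\Pi(u)-\one\{y\le0\}|\le R^{-2}$. For $|y|\le R^\eps$ we have $z=-y+\lambda\mu_2'y^2/(2\mu_2(u_*))+\tilde O(R^{-1})$, and \eqref{eq:edge} becomes
\[
\Pi(u)=\Phi(-y)+\Phi'(y)\Big\{\frac{\lambda\mu_2'}{2\mu_2(u_*)}y^2+\frac{\mu_3(u_*)}{6\mu_2(u_*)^{3/2}}(1-y^2)\Big\}+\tilde O(R^{-1}).
\]
On the same range, $dG_t(u)=\lambda\{G_t'(u_*)+G_t''(u_*)\lambda y+\tilde O(R^{-1})\}\,dy$. The function $\Phi(-y)-\one\{y\le0\}$ has integral zero and first moment $\frac12$, and $\int(1-y^2)\Phi'(y)\,dy=0$. Consequently
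\[
\int\Pi\,dG_t=G_t(u_*)+\frac{G_t'\,\EE[G_0'(1-2G_0)]+G_t''\,\EE[G_0(1-G_0)]}{2R}+\tilde O(R^{-3/2}).
\]

\emph{Step 3: expectations.} Put $\gamma_j=\Cov(G_0',G_j)$. The fraction in the last display has mean $(\frac12-\alpha-\gamma_0)/R$. By \eqref{eq:ustar},
\[
G_t(u_*)=G_t+G_t'\Big(\frac{k_0}R-\bar G+\bar G\bar G'\Big)+\frac12G_t''\bar G^2+\tilde O(R^{-3/2}).
\]
All explicit terms are bounded, so the exceptional event does not affect the expectations. Deleting the last $m$ summands from the averages changes $\bar G\bar G'$ and $\bar G^2$ by $\tilde O(R^{-3/2})$. After this deletion, (F1) allows us to treat them as independent of $S_t$. Hence
\[
R\,\EE[G_t'\bar G]\to\sum_{j\le-1}\gamma_j,\qquad R\,\EE[G_t'\bar G\bar G']\to\sum_{j\in\mathbb Z}\gamma_j,\qquad R\,\EE[G_t''\bar G^2]\to0 .
\]
Adding the terms gives $R(p_R-\alpha)=k-(R+1)\alpha+\sum_{j\ge1}\gamma_j+o(1)$, which is the claim.
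\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
For iid continuous returns, Assumption~\ref{as:sv} holds with constant $S_t$, and $p_R=p_0$ by exchangeability. The first claim follows from Corollary~\ref{cor:size}(ii). Under the alternative,
\[
\frac{N-Pp_0}{\sqrt v}=\frac{N-Pp_R}{\sqrt v}+(B+o(1))\frac{P}{R\sqrt v}.
\]
The last term diverges if $P/R^{3/2}\to\infty$ and is bounded along any subsequence on which $P/R^{3/2}$ is bounded. By Theorem~\ref{thm:var}, the squared denominator of $T$ is equivalent in probability to a deterministic sequence of the same order as $v$. This proves (i).

For (ii), the order of $v$ is the same under both hypotheses. Along a subsequence, $N-Pp_0$ divided by a common factor therefore has a non-degenerate normal limit under each. Since the size stays below one, the rescaled acceptance intervals contain a fixed non-degenerate interval along a further subsequence. That interval has positive limiting probability under the alternative.

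In (iii) we have $v=o(P)$, so $\sqrt{\alpha(1-\alpha)}\,T_K=(B+o(1))\sqrt P/R+o_p(1)$.
\end{proof}

\section{Auxiliary Results and Proofs}\label{app:aux}

Let $\mathcal F_s=\sigma(Z_r:r\le s)$. By iterating the definition of $\beta$, the joint law of $n$ successive stretches of data, separated by at least $j$ dates, is within $(n-1)\beta(j)$ of the product of their laws. We use three further standard facts.
\begin{enumerate}[(F1)]
\item Consider a function, bounded by one, of $Z_s$ and $\{Z_r:|r-s|>m\}$. Its expectation changes by $O(\beta(m))$ if $Z_s$ is replaced by an independent copy. This follows from the preceding bound with $n=3$ and $n=2$.
\item The total variation distance between the conditional law of $Z_s$ given $\mathcal F_{s-m}$ and the law of $Z_0$ has mean at most $\beta(m)$.
\item Let $\{y_s\}$ be centered, stationary and geometrically mixing, with $\EE|y_0|^3<\infty$. Suppose $\sum_sw_{ns}^2=O(1)$, $\max_s|w_{ns}|\to0$ and $\Var(\sum_sw_{ns}y_s)\to\varsigma^2$. Then $\sum_sw_{ns}y_s\overset{d}{\to}\mathcal N(0,\varsigma^2)$ \citep[Theorem 2.2]{peligrad}.
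\end{enumerate}

Put $\bar g(\delta)=\EE g_0(\delta)$, $\Delta(\delta,\tilde\delta)=\EE|h_0(\delta)-h_0(\tilde\delta)|$ and $\nu(w)=\EE[f_0|x_0'w|]$. For $\delta\in\mathcal B$, the threshold $x_0'\delta$ lies in the neighborhood of Assumption~\ref{as:den}(i) unless $|x_0|>cR^{1/3}$, an event that is negligible by Assumption~\ref{as:mom}. Hence, uniformly in $\delta,\tilde\delta\in\mathcal B$ and $r\in[R^{-1},R^{-1/3}]$,
\begin{align}
|\bar g(\delta)-\bar g(\tilde\delta)-\Gamma(\delta-\tilde\delta)|+|\Delta(\delta,\tilde\delta)-\nu(\delta-\tilde\delta)|&\le C(|\delta|+|\tilde\delta|)|\delta-\tilde\delta|+CR^{-2},\label{eq:taylor}\\
\PP(|u_0-x_0'\delta|\le r)&\le Cr.\label{eq:shell}
\end{align}
The first coordinate of $\bar g$ is $H-\alpha$.

\subsection{Concentration and Stability}

\begin{lemma}\label{lem:conc}
Suppose Assumption~\ref{as:mix} holds and $A$ is a set of at most $R$ dates. Let $|\phi|\le K$, $\EE\phi(Z_0,\delta)=0$ and $\EE\phi(Z_0,\delta)^2\le\varsigma^2$ for all $\delta$ in a finite set, where all of these may depend on $R$. If $\delta_s$ takes values in that set and is $\mathcal F_{s-m}$-measurable, then $\sum_{s\in A}\phi(Z_s,\delta_s)\prec\varsigma\sqrt R+K$.
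\end{lemma}

\begin{proof}
By (F2) and Markov's inequality, w.o.p.\ all the distances in (F2) with $s\in A$ are at most $R^{-2}$. On this event the conditional mean of $\phi(Z_s,\delta_s)$ given $\mathcal F_{s-m}$ is at most $2KR^{-2}$ in absolute value, and its conditional variance is at most $\varsigma^2+K^2R^{-2}$. Within each residue class of $s$ modulo $m$, the conditionally centered terms are martingale differences bounded by $2K$. By the inequality of \cite{freedman}, the probability that such a sum exceeds $y$ in absolute value while its predictable variation is at most $w$ is bounded by $2\exp\{-y^2/(2w+4Ky)\}$. Each class thus contributes $O_\prec(\varsigma\sqrt R+K)$, and there are $m\prec1$ classes.
\end{proof}

By truncation at $R^\eps$, a centered function of $Z_s$ whose moments of each order are bounded in $R$ has window sums $O_\prec(\sqrt R)$. The same holds for functions of $(Z_{s-m},\dots,Z_s)$, using residue classes modulo $2m$.

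The next lemma is an oscillation bound of the kind introduced by \cite{bahadur}. A version for the residuals of volatility models, without the rate needed here, is given by \citet[Lemma 3]{bhs}.

\begin{lemma}\label{lem:osc}
Suppose Assumptions~\ref{as:mix}--\ref{as:den} hold, $|A|\le R$, and $r\prec R^{-1}$ is a non-negative random variable.
\begin{enumerate}[(i)]
\item If $\delta_s\in\mathcal G$ is $\mathcal F_{s-m}$-measurable, then $\#\{s\in A:|u_s-x_s'\delta_s|\le r\}\prec1$.
\item $\sup_{\delta\in\mathcal B}\#\{s\in A:|u_s-x_s'\delta|\le r\}\prec1$.
\item $\displaystyle\sup_{\delta,\tilde\delta\in\mathcal B}\frac{\big|\sum_{s\in A}\{g_s(\delta)-g_s(\tilde\delta)-\bar g(\delta)+\bar g(\tilde\delta)\}\big|}{1+(R|\delta-\tilde\delta|)^{1/2}}\prec1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace $r$ by $R^{-1+\eps}$ and center the indicators at their means for fixed $\delta$. By \eqref{eq:shell} and Lemma~\ref{lem:conc}, the count is at most $CR^\eps+O_\prec(R^{\eps/2})$, and $\eps$ is arbitrary.

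Every point of $\mathcal B$ is within $\sqrt d/R$ of $\mathcal G$, the grid has polynomially many points, and $\max_{s\in A}|x_s|\prec1$. So (ii) follows from (i) with constant $\delta_s$ and a union bound.

For (iii), first take $\delta,\tilde\delta\in\mathcal G$. The summand is $a_s(h_s(\delta)-h_s(\tilde\delta))$ minus its mean, and its variance is at most $C(|\delta-\tilde\delta|+R^{-2})$. Truncating $a_s$ at $R^\eps$ changes no $a_s$ w.o.p.\ and changes the mean by $O(R^{-2})$. Lemma~\ref{lem:conc} and a union bound give the claim on the grid. Rounding a point of $\mathcal B$ to the grid changes the sum by $O_\prec(1)$, by (ii), \eqref{eq:taylor} and $\max_{s\in A}|a_s|\prec1$.
\end{proof}

\begin{lemma}\label{lem:stab}
Suppose Assumptions~\ref{as:mix}--\ref{as:est} hold. Put $\bar\psi_t=R^{-1}\sum_{s\in W_t}\psi_s$. Uniformly over deterministic sets $A\subset W_t$ with $|W_t\setminus A|\le5m$,
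\[
\delta(A)-\hat\delta_t\prec R^{-1},\qquad \hat\delta_t-\bar\psi_t\prec R^{-3/4}.
\]
\end{lemma}

\begin{proof}
We have $\hat\delta_t\in\mathcal B$ w.o.p. Since $\sup_{\delta\in\mathcal B}|g_s(\delta)|\prec1$, Assumption~\ref{as:est}(i) gives $\sum_Ag_s(\hat\delta_t)\prec1$. By Lemma~\ref{lem:osc}(iii) and \eqref{eq:taylor}, the same bound holds at the nearest grid point, and hence at $\delta(A)$. Let $y=R|\delta(A)-\hat\delta_t|$. Applying Lemma~\ref{lem:osc}(iii) to these two points gives, w.o.p.,
\[
|A|\,|\bar g(\delta(A))-\bar g(\hat\delta_t)|\le R^\eps(1+\sqrt y).
\]
By \eqref{eq:taylor} and the invertibility of $\Gamma$, the left side is at least $cy-C$. Thus $y\le CR^{2\eps}$, which proves the first claim. Applying Lemma~\ref{lem:osc}(iii) and \eqref{eq:taylor} to $\hat\delta_t$ and $0$ gives $\sum_{W_t}g_s(0)+R\Gamma\hat\delta_t\prec R^{1/4}$, which is the second.
\end{proof}

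\subsection{The Accumulated Remainder}

Assumptions~\ref{as:mix}--\ref{as:est} are in force in this subsection.

\begin{lemma}\label{lem:block}
If $|A|\le R$, then $\sum_{t\in A}|\rho_t|\prec1$ and $\sum_{t\in A}\chi_t\prec R^{1/4}$.
\end{lemma}

\begin{proof}
If $I_t\ne h_t(\delta_{t,t})$, then $|u_t-x_t'\delta_{t,t}|\le|r_t|+|x_t||\hat\delta_t-\delta_{t,t}|$. The maximum of the right side over $t\in A$ is $O_\prec(R^{-1})$. Since $\delta_{t,t}$ is $\mathcal F_{t-m}$-measurable, Lemma~\ref{lem:osc}(i) gives
\begin{equation}\label{eq:entry}
\sum_{t\in A}|I_t-h_t(\delta_{t,t})|\prec1 .
\end{equation}
Similarly, Lemmas~\ref{lem:osc}(ii) and \ref{lem:stab} and \eqref{eq:taylor} give
\begin{equation}\label{eq:window}
\sum_{s\in W_t}|h_s(\delta_{t,s})-h_s(\hat\delta_t)|\prec1,\qquad \max_{t-R\le s\le t}|H(\delta_{t,s})-H(\hat\delta_t)|\prec R^{-1}.
\end{equation}
The first coordinate of Assumption~\ref{as:est}(i) reads $\sum_{W_t}(h_s(\hat\delta_t)-\alpha)\prec1$. Hence $\rho_t=I_t-h_t(\delta_{t,t})+O_\prec(R^{-1})$, and the first claim follows.

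For the second claim, replace $\delta_{t,t}$ by zero when its norm exceeds $R^{-1/2+\eps}$. This changes nothing w.o.p. Lemma~\ref{lem:conc} with $\varsigma^2=CR^{-1/2+\eps}$ then shows $\sum_{t\in A}\zeta_t(\delta_{t,t})\prec R^{1/4}$. By \eqref{eq:window} and the first coordinate of Lemma~\ref{lem:osc}(iii) with $\tilde\delta=0$, also $\sum_{s\in W_t}\zeta_s(\delta_{t,s})\prec R^{1/4}$ for each $t$. Dividing this by $R$ and summing over $t\in A$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $\zeta=\zeta_s(\delta_{t,s})$ and $\tilde\zeta=\zeta_{\tilde s}(\delta_{\tilde t,\tilde s})$ with $0\le t-s\le R$ and $0\le\tilde t-\tilde s\le R$. Put $j=|s-\tilde s|$. Uniformly in these indices,
\[
|\Cov(\zeta,\tilde\zeta)|\le C\begin{cases}R^{-1/2+\eps},&j=0,\\ R^{-(1+\kappa)/2+\eps},&1\le j\le m,\\ R^{-2+\eps},&m<j\le3R,\\ \beta(j-2R),&j>3R.\end{cases}
\]
\end{lemma}

\begin{proof}
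We have $|\zeta|\le2$, and $\EE\zeta=O(\beta(m))$ by (F1). W.o.p.\ $|\zeta|\le\one\{|u_s|\le R^{-1/2+\eps}\}+R^{-1/2+\eps}$. Together with Assumption~\ref{as:den}, this gives the first two cases. The last case holds because $\zeta$ depends only on dates within $R$ of $s$.

For the third case, define $\zeta^\circ=\zeta_s(\delta^\circ)$ and $\tilde\zeta^\circ=\zeta_{\tilde s}(\tilde\delta^\circ)$. Here $\delta^\circ$ and $\tilde\delta^\circ$ are computed from $W_t$ and $W_{\tilde t}$ after deleting both $[s-m,s+m]$ and $[\tilde s-m,\tilde s+m]$. Then
\[
\zeta\tilde\zeta=(\zeta-\zeta^\circ)(\tilde\zeta-\tilde\zeta^\circ)+\zeta^\circ\tilde\zeta+\zeta\tilde\zeta^\circ-\zeta^\circ\tilde\zeta^\circ .
\]
Both $\zeta^\circ$ and $\delta_{\tilde t,\tilde s}$ depend only on dates more than $m$ away from $\tilde s$. Since $\EE\zeta_{\tilde s}(\delta)=0$ for fixed $\delta$, (F1) gives $\EE[\zeta^\circ\tilde\zeta]=O(\beta(m))$. The last two products are handled in the same way. By Lemma~\ref{lem:stab}, w.o.p.
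\[
|\zeta-\zeta^\circ|\le\one\{|u_s-x_s'\delta^\circ|\le R^{-1+\eps}\}+R^{-1+\eps},
\]
and likewise for $|\tilde\zeta-\tilde\zeta^\circ|$. In the product of these two bounds, (F1) lets us replace first $Z_s$ and then $Z_{\tilde s}$ by independent copies. By \eqref{eq:shell}, the expectation is $O(R^{-2+2\eps})$.
\end{proof}

\begin{lemma}\label{lem:var}
Uniformly over finite sets $A$, $\Var Q(A)=O(|A|R^{-1/2+\eps})$. Uniformly over intervals $A$,
\[
\Var Q(A)=\Big(\frac{2\tau}5+o(1)\Big)\frac{|A|}{\sqrt R}+O(R^{1/2+\eps}).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the diagonal.} Collect the terms that belong to one observation:
\[
\sum_{t\in A}\chi_t=\sum_s\Lambda_s,\qquad \Lambda_s=\sum_{j=0}^R\one\{s+j\in A\}\,c_j\zeta_s(\delta_{s+j,s}).
\]
The absolute values of the coefficients sum to at most $2$ for each $s$, and to $2|A|$ in total. By Lemma~\ref{lem:cov}, $\sum_s\Var\Lambda_s=O(|A|R^{-1/2+\eps})$ and
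\[
\sum_{s\ne\tilde s}|\Cov(\Lambda_s,\Lambda_{\tilde s})|\le C|A|\big(mR^{-(1+\kappa)/2+\eps}+R^{-1+\eps}\big)=o\big(|A|R^{-1/2}\big).
\]
This proves the first claim. If $A$ is an interval, all but at most $2R$ of the relevant indices $s$ satisfy $\{s,\dots,s+R\}\subset A$. The other indices contribute $O(R^{1/2+\eps})$. It remains to show that $\sqrt R\,\EE\Lambda_s^2\to2\tau/5$ for such an interior $s$.

\emph{Step 2: distances between estimates.} Let $0\le j\le R$ with $j/R\to\lambda\in[0,1]$. The vector $\sqrt R(\bar\psi_{t+j}-\bar\psi_t)$ is $R^{-1/2}$ times the difference of sums of $\psi_r$ over two disjoint intervals of length $j$. Its second moment is bounded, and by (F3) it converges in law to $\mathcal N(0,2\lambda\Sigma)$. Since $\EE|\mathcal N(0,2\varsigma^2)|=2\varsigma/\sqrt\pi$, it follows that $\sqrt R\,\EE\nu(\bar\psi_{t+j}-\bar\psi_t)\to\tau\sqrt\lambda$. Now let $\delta$ and $\tilde\delta$ be grid estimates as in Lemma~\ref{lem:stab} for the windows $W_t$ and $W_{t+j}$. That lemma and \eqref{eq:taylor} give $\EE\Delta(\delta,\tilde\delta)=\EE\nu(\bar\psi_{t+j}-\bar\psi_t)+O(R^{-3/4+\eps})$. By compactness of $[0,1]$,
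\begin{equation}\label{eq:dist}
\sqrt R\,\EE\Delta(\delta,\tilde\delta)=\tau\sqrt{j/R}+o(1)\qquad\text{uniformly in }0\le j\le R.
\end{equation}

\emph{Step 3: the constant.} Write $\delta_j=\delta_{s+j,s}$. Because $\sum_jc_j=0$, we have $\Lambda_s=\sum_jc_j\{h_s(\delta_j)-H(\delta_j)\}$. For the same reason, any $y_j\in\{0,1\}$ satisfy $(\sum_jc_jy_j)^2=-\frac12\sum_{i,j}c_ic_j|y_i-y_j|$. All $\delta_j$ depend only on dates more than $m$ away from $s$. Hence (F1) gives
\[
\EE\Lambda_s^2=-\frac12\sum_{i,j}c_ic_j\,\EE\Delta(\delta_i,\delta_j)-\EE\Big(\sum_jc_j\{H(\delta_j)-\alpha\}\Big)^2+O(\beta(m)).
\]
The second term is $O(R^{-1+\eps})$. By \eqref{eq:dist},
\[
\sqrt R\,\EE\Lambda_s^2\to\tau\Big(\int_0^1\!\sqrt\lambda\,d\lambda-\frac12\int_0^1\!\!\int_0^1\!\sqrt{|\lambda-\lambda'|}\,d\lambda\,d\lambda'\Big)=\tau\Big(\frac23-\frac4{15}\Big)=\frac{2\tau}5 .\qedhere
\]
\end{proof}

\subsection{Verification of the Examples}

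The proofs below use only Lemmas~\ref{lem:conc} and \ref{lem:osc}, which do not rely on Assumption~\ref{as:est}.

\begin{proof}[Proof of Proposition~\ref{prop:ex}(i)]
Assumption~\ref{as:est}(ii) holds with $r_t=\tilde r_t=0$. In Example~\ref{ex:qr}, $\sum_{W_t}g_s(\delta)$ is a subgradient of the convex quantile regression objective, and $\Gamma$ is positive definite. By Lemmas~\ref{lem:conc} and \ref{lem:osc}(iii) and \eqref{eq:taylor}, uniformly on the sphere $|\delta|=R^{-1/2+\eps}$,
\[
\delta'\sum_{s\in W_t}g_s(\delta)=R\,\delta'\Gamma\delta+|\delta|\,O_\prec(\sqrt R).
\]
This is positive w.o.p. By convexity no minimizer lies outside the sphere, so $\hat\delta_t\prec R^{-1/2}$. Since zero is a subgradient at $\hat\delta_t$,
\[
\Big|\sum_{s\in W_t}g_s(\hat\delta_t)\Big|\le\sum_{s\in W_t}|x_s|\one\{u_s=x_s'\hat\delta_t\}\prec1
\]
by Lemma~\ref{lem:osc}(ii). In Example~\ref{ex:hs}, the $k$-th order statistic minimizes the objective at level $k/R$. This changes the subgradient by $O(1)$, and the same argument applies.
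\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}(ii)]
We take three facts from \citet[proofs of Theorems 2.1 and 2.2]{fz}. First, with $A_t=\theta_2^0\eta_t^2+\theta_3^0$, there is $\iota\in(0,1]$ such that $\EE A_0^\iota<1$ and $\EE|Y_0|^{2\iota}<\infty$. Second, $\sigma_0(\theta)=\sigma_0(\theta^0)$ almost surely only if $\theta=\theta^0$. Third, $\mathcal J$ is positive definite. Write $\sigma_t=\sigma_t(\theta^0)$.

\emph{Step 1: mixing.} Let $y_t=\partial\sigma_t^2(\theta^0)/\partial\theta_3$. The pair $(\sigma_t^2,y_t)$ is a Markov chain on $[\theta_1^0,\infty)\times[0,\infty)$ with
\[
\sigma_{t+1}^2=\theta_1^0+A_t\sigma_t^2,\qquad y_{t+1}=\sigma_t^2+\theta_3^0y_t .
\]
It determines $\varphi_t$, because the other two derivatives of $\sigma_t^2(\theta)$ at $\theta^0$ are affine in $\sigma_t^2$. For small $c>0$, the function $\mathcal V=1+\sigma^{2\iota}+cy^\iota$ has compact sublevel sets and satisfies $\EE[\mathcal V_{t+1}\mid\sigma_t^2,y_t]\le c'\mathcal V_t+C$ with $c'<1$.

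When all innovations are zero, the recursion converges to a fixed point, uniformly on compact sets. So at any given sufficiently late time, the chain is in a prescribed neighborhood of that point with probability bounded below over a compact set of starting values. The map from $(A_t,A_{t+1})$ to $(\sigma_{t+2}^2,y_{t+2})$ is a diffeomorphism onto its image, with Jacobian of modulus $\sigma_t^2\sigma_{t+1}^2$, and it depends continuously on the starting state. Also, $A_t$ has a positive continuous density on $(\theta_3^0,\infty)$. From a small neighborhood of the fixed point, the two-step law therefore dominates a fixed multiple of Lebesgue measure on a fixed ball.

The chain is thus irreducible and aperiodic, and its compact sets are small. With the drift inequality, the distance to stationarity after $j$ steps is at most $C\mathcal Ve^{-cj}$ \citep[Theorem 16.0.1]{mt}. Since $\EE\mathcal V_0<\infty$, the chain is geometrically $\beta$-mixing. So is $Z_t=(\sigma_t^2,y_t,\eta_t)$, because $Z_t$ determines the next state and $\eta_t$ is independent of the past.

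\emph{Step 2: derivative bounds.} Let $\varrho=(\max_\Theta\theta_3)^{1/2}$. Let $n_t$ be the least $n\ge1$ such that $1+Y_{t-1-j}^2\le\varrho^{-j}$ for all $j\ge n$. By Markov's inequality, $n_t$ has an exponential tail. Any derivative of order $i$ of the $j$-th term in \eqref{eq:garch} is at most $C(1+j)^i$ times that term, and for $j\ge n_t$ the term is at most $C\varrho^j$. Hence
\begin{equation}\label{eq:der}
\sup_{\theta\in\Theta}\big|\partial^i\log\sigma_t^2(\theta)\big|\le Cn_t^i,\qquad i=1,2,3,
\end{equation}
and the same bound holds for truncations of the series. In particular $\varphi_t$ has all moments. Assumptions~\ref{as:mom} and \ref{as:den} now follow, since $\eta_t$ is independent of the past and $\Gamma$ is triangular with non-zero diagonal.

On $\{n_t\le m\}$, truncation after $j\ge m$ terms changes $\sigma_t^2(\theta)$ and its gradient by $O(j\varrho^j)$. Moreover $Y_s^2\le\varrho^{-R/2}$ w.o.p. Therefore, w.o.p., the forecaster's objective and its gradient differ uniformly by at most $R^{-2}$ from those of $\sum_{W_t}l_s(\theta)$, where $l_s(\theta)=Y_s^2/\sigma_s^2(\theta)+\log\sigma_s^2(\theta)$.

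\emph{Step 3: a preliminary rate.} Put $\lambda_s(\theta)=\sigma_s^2/\sigma_s^2(\theta)$, so that $|\log\lambda_s(\theta)|\le Cn_s|\theta-\theta^0|$. For $K\ge2$,
\[
l_s(\theta)-l_s(\theta^0)\ge l_s^K(\theta):=\eta_s^2\big(\lambda_s(\theta)\wedge K-1\big)-\log\lambda_s(\theta).
\]
The mean $\EE l_0^K(\theta)$ is continuous in $\theta$. As $K\to\infty$ it increases to $\EE[\lambda_0-1-\log\lambda_0]$, which is positive for $\theta\neq\theta^0$. Near $\theta^0$, the exponential tail of $n_0$ gives $\EE(\lambda_0-2)_+=o(|\theta-\theta^0|^2)$, while Fatou's lemma and $\mathcal J>0$ give $\EE[\lambda_0-1-\log\lambda_0]\ge c|\theta-\theta^0|^2$. By compactness we can fix $K$ so that $\EE l_0^K(\theta)\ge c|\theta-\theta^0|^2$ on all of $\Theta$.

Both $l_s^K$ and its Lipschitz constant in $\theta$ are bounded by $C(1+\eta_s^2)n_s$. Truncating \eqref{eq:garch} after $m$ terms preserves these bounds, changes $l_s^K$ by $O(R^{-1})$ w.o.p.\ and in mean, and turns it into a function of $(Z_{s-m},\dots,Z_s)$. The observation after Lemma~\ref{lem:conc}, applied on a grid of mesh $R^{-1}$, gives
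\[
\sup_{\theta\in\Theta}\Big|\frac1R\sum_{s\in W_t}l_s^K(\theta)-\EE l_0^K(\theta)\Big|\prec R^{-1/2}.
\]
It follows that $\hat\theta_t-\theta^0\prec R^{-1/4}$.

\emph{Step 4: expansion of the estimator.} On $|\theta-\theta^0|\le R^{-1/5}$ we have $\lambda_s(\theta)\le2$ w.o.p., so the third derivatives of $l_s$ are $O_\prec(1)$ there by \eqref{eq:der}. At $\theta^0$, the gradient of $l_s$ is $2(1-\eta_s^2)\varphi_s$ and its Hessian is
\[
2(1-\eta_s^2)\,\partial^2\log\sigma_s(\theta^0)+4\eta_s^2\varphi_s\varphi_s' .
\]
The gradient and the first term of the Hessian are martingale differences with all moments, so their window averages are $O_\prec(R^{-1/2})$ by Burkholder's inequality. The second term averages to $4\mathcal J+O_\prec(R^{-1/2})$. A Taylor expansion of the first-order condition now gives $\hat\theta_t-\theta^0\prec R^{-1/2}$ and then
\[
\hat\theta_t-\theta^0=\frac1{2R}\sum_{s\in W_t}(\eta_s^2-1)\mathcal J^{-1}\varphi_s+O_\prec(R^{-1}).
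\]
This is the bound on the last three coordinates of $\sum_{W_t}g_s(\hat\delta_t)$.

\emph{Step 5: the quantile.} By \eqref{eq:der}, uniformly in $t-R\le s\le t$,
\[
\tilde\sigma_s(\hat\theta_t)/\sigma_s=1+\varphi_s'(\hat\theta_t-\theta^0)+O_\prec(R^{-1}).
\]
The residuals therefore differ from the innovations by $O_\prec(R^{-1/2})$. By Hoeffding's inequality, the $k$-th smallest innovation is $\xi+O_\prec(R^{-1/2})$. Hence $\hat\xi_t-\xi\prec R^{-1/2}$ and
\[
\hat\xi_t\,\tilde\sigma_s(\hat\theta_t)/\sigma_s-\xi=x_s'\hat\delta_t+O_\prec(R^{-1}).
\]
For $s=t$ this is Assumption~\ref{as:est}(ii) for $I_t$, and the same expansion with $(\hat\xi_{t-R},\hat\theta_{t-R})$ gives it for $J_t$. Finally, fewer than $k$ residuals lie strictly below $\hat\xi_t$, and at least $k$ lie weakly below it. By the last display and Lemma~\ref{lem:osc}(ii), both counts equal $\sum_{W_t}h_s(\hat\delta_t)+O_\prec(1)$. Thus $\sum_{W_t}(h_s(\hat\delta_t)-\alpha)\prec1$, which completes the verification.
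\end{proof}

\end{document}
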